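# Weyl Group Invariant Hypergeometric τ Functions of the $q$-Painlevé Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all hypergeometric τ functions of the $q$-Painlevé system of type $(A_2+A_1)^{(1)}$ at $c=1$ that are consistent with the whole extended affine Weyl group of type $A_2^{(1)}$. They are Hankel determinants of symmetric triple series, and their restrictions give every hypergeometric τ function of the $q$-Painlevé II equation. We also decide when a fully invariant hypergeometric solution exists for each $q$-Painlevé system of higher symmetry. When none exists in type $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$, the smallest orbit of solutions has exactly 6, 12 or 56 elements, respectively.

*2020 Mathematics Subject Classification:* 33D15; 33E17; 39A13; 14J26

## 1 Introduction

The $q$-Painlevé III equation ($q$-P$_{\rm III}$) [7, 18]
$$
g_{n+1}=\frac{q^{2N+1}c^2}{f_ng_n}\,\frac{1+a_0q^nf_n}{a_0q^n+f_n},\qquad
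f_{n+1}=\frac{q^{2N+1}c^2}{f_ng_{n+1}}\,\frac{1+a_2a_0q^{n-m}g_{n+1}}{a_2a_0q^{n-m}+g_{n+1}} \tag{1.1}
$$
describes a translation in a birational action of the extended affine Weyl group of type $(A_2+A_1)^{(1)}$. For $m=0$ and $a_2=q^{1/2}$, its two halves merge into one recurrence, the $q$-Painlevé II equation ($q$-P$_{\rm II}$). This specialization is the projective reduction of [8].

Hypergeometric τ functions, in the sense of Masuda [12, 13], vanish on one half of the lattice of τ functions. They are *consistent* with a transformation if applying it has the same effect as transforming their parameters. Nakazono [14] constructed them for (1.1) with $c=1$, requiring consistency with the translations. He also examined two reflections separately and related one of them to Heine's transformation. His reduction to $q$-P$_{\rm II}$ imposes a constraint on the two coefficients of the solution, so the general family for $q$-P$_{\rm II}$ is built there by a second method.

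The largest group with which consistency can be required is the stabilizer of the root that defines the hypergeometric locus. The constructions for types $A_4^{(1)}$ and $(A_1+A_1')^{(1)}$ in [15] use the translations. In types $E_7^{(1)}$ and $E_8^{(1)}$, Masuda obtains twelve and fifty-six solutions, which the stabilizer permutes. For the elliptic Painlevé equation, however, there is a single $W(E_7)$-invariant hypergeometric τ function [9, 16, 17]. Similarly, the elliptic and hyperbolic integrals of [2] have $W(E_7)$ symmetry, whereas the basic one has only $W(E_6)$ symmetry.

Our aim is to settle the question of full invariance for (1.1) and for the $q$-Painlevé systems above it.

- For type $(A_2+A_1)^{(1)}$, Theorem 3.3 gives a formula for all hypergeometric τ functions in which the symmetry is manifest. It identifies exactly which of them are invariant and which are entire.
- Theorem 3.4 shows that the projective reduction loses no solutions, even if one starts from fully invariant τ functions.
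- For types $A_4^{(1)}$, $D_5^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$, Theorem 4.3 gives a necessary and sufficient condition for an invariant hypergeometric solution to exist. When the condition fails, Masuda's numbers twelve and fifty-six cannot be lowered.

For the last five types, the existence statement concerns solutions, and we do not lift them to τ functions. The non-existence statement applies to τ functions as well.

Section 2 rewrites the bilinear equations in symmetric coordinates. Section 3 solves them, and Section 4 treats the higher types.

Throughout, $0<|q|<1$ and a value of $\log q$ is fixed. We put
$$
p=q^2,\qquad b=q^{2/3},\qquad \omega=e^{2\pi\mathrm i/3},
$$
$$
(a;p)_n=\prod_{m=0}^{n-1}(1-ap^m),\qquad \Theta(a;p)=(a;p)_\infty(p/a;p)_\infty .
$$
Several arguments in a shifted factorial denote a product.

## 2 τ functions of type $(A_2+A_1)^{(1)}$

### 2.1 Birational representation

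Let $a_0a_1a_2=q$ and $u_i=q^{-1/3}c^{-2/3}a_i$, with $i\in\mathbb Z/3\mathbb Z$. Define transformations of the parameters and of six variables $\tau_i,\bar\tau_i$ by
$$
r(c)=\frac1{qc},\qquad r(\tau_i)=\bar\tau_i,\qquad r(\bar\tau_i)=\tau_i,\qquad
\pi(a_i,\tau_i,\bar\tau_i)=(a_{i+1},\tau_{i+1},\bar\tau_{i+1}),
$$
$$
s_i(a_i)=\frac1{a_i},\qquad s_i(a_{i\pm1})=a_ia_{i\pm1},\qquad
s_i(\tau_i)=\frac{u_i\tau_{i+1}\bar\tau_{i-1}+\bar\tau_{i+1}\tau_{i-1}}{u_i^{1/2}\bar\tau_i},\qquad s_i(\bar\tau_i)=r(s_i(\tau_i)),
$$
$$
w_0(c)=\frac1c,\qquad
w_0(\bar\tau_i)=\frac{a_{i+1}^{1/3}}{a_{i+2}^{1/3}}\,
\frac{\bar\tau_i\tau_{i+1}\tau_{i+2}+u_{i-1}\tau_i\bar\tau_{i+1}\tau_{i+2}+u_{i+1}^{-1}\tau_i\tau_{i+1}\bar\tau_{i+2}}{\bar\tau_{i+1}\bar\tau_{i+2}} .
$$
Quantities not listed are fixed, and $w_1=rw_0r$.

**Proposition 2.1** ([19]; see also [14]). *The groups $\langle s_0,s_1,s_2,\pi\rangle$ and $\langle w_0,w_1,r\rangle$ give commuting actions of $\widetilde W(A_2^{(1)})$ and $\widetilde W(A_1^{(1)})$.*

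The translations are $T_1=\pi s_2s_1$, $T_2=s_1\pi s_2$, $T_3=s_2s_1\pi$ and $T_4=rw_0$. The unknowns $f_n,g_n$ of (1.1) are the images under $T_1^nT_2^mT_4^N$ of
$$
q^{1/3}c^{2/3}\,\frac{\bar\tau_{i+1}\tau_{i-1}}{\tau_{i+1}\bar\tau_{i-1}}\qquad(i=0,1).
$$

### 2.2 Bilinear equations in symmetric coordinates

Let $\mathfrak h=\{x\in\mathbb C^3: x_1+x_2+x_3=0\}$, with the standard bilinear form $(\,,)$. Let $P$ be the lattice generated by
$$
e_1=\tfrac13(2,-1,-1),\qquad e_2=\tfrac13(-1,2,-1),\qquad e_3=\tfrac13(-1,-1,2).
$$
We parametrize
$$
a_0=q^{1+x_1-x_3},\qquad a_1=q^{x_2-x_1},\qquad a_2=q^{x_3-x_2},\qquad y_i=q^{2x_i},
$$
so that $y_1y_2y_3=1$. Then $s_1,s_2$ permute the coordinates, and $T_i$ $(i=1,2,3)$ is the shift $x\mapsto x+e_i$. In Sections 2 and 3, $(i,j,k)$ now denotes any permutation of $(1,2,3)$. Note that $e_i+e_j=-e_k$.

Write $\tau^{(N)}(x+ne_1+me_2)$ for $T_1^nT_2^mT_4^N(\tau_0)$ evaluated at $c=1$. The formula for $s_1(\tau_1)=T_2(\tau_0)$ and its transforms read
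$$
\tau^{(N+1)}(x+e_i)\tau^{(N)}(x+e_j)=u^{1/2}\tau^{(N+1)}(x)\tau^{(N)}(x-e_k)+u^{-1/2}\tau^{(N)}(x)\tau^{(N+1)}(x-e_k), \tag{2.1}
$$
where $u=q^{x_j-x_i-(2N+1)/3}$. With $\nu=(2N-1)/3$ and $g=\tau^{(N-1)}/\tau^{(N)}$, the formula for $w_1(\tau_0)=T_4^2(\tau_0)$ gives
$$
\frac{\tau^{(N+1)}(x)}{\tau^{(N)}(x)}\,g(x+e_i)g(x-e_k)=q^{x_j}g(x)+q^{x_k+\nu}g(x+e_i)+q^{x_i-\nu}g(x-e_k). \tag{2.2}
$$
Combine the first and third terms on the right by (2.1), with $N-1$ in place of $N$ and $i,j$ interchanged. Then (2.2) becomes
$$
\tau^{(N+1)}(x)\tau^{(N-1)}(x-e_k)=v^{-1/2}\tau^{(N)}(x+e_i)\tau^{(N)}(x+e_j)+v\,\tau^{(N)}(x)\tau^{(N)}(x-e_k), \tag{2.3}
$$
where $v=q^{x_k+(2N-1)/3}$. Equations (2.1) and (2.3) recover the whole lattice of τ variables from the six initial ones.

**Definition 2.2.** A *hypergeometric τ function* is a sequence of meromorphic functions $\tau^{(N)}$ on $\mathfrak h$ satisfying (2.1) and (2.3), with $\tau^{(N)}=0$ for $N<0$ and $\tau^{(N)}\not\equiv0$ for $N\ge0$. It is *invariant* if every $\tau^{(N)}$ is symmetric in $x_1,x_2,x_3$.

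The first notion is that of [14], in logarithmic parameters, with $\tau_N^{n,m}=\tau^{(N)}(x+(n+1)e_1+me_2)$. The reflections $s_1,s_2$ fix $\tau_0$, commute with $T_4$ and permute $T_1,T_2,T_3$. Invariance therefore means consistency with all of $\widetilde W(A_2^{(1)})=\mathfrak S_3\ltimes P$.

### 2.3 Reduction to a linear system

**Lemma 2.3.** *Suppose that nonzero functions $\tau^{(0)},\tau^{(1)}$ satisfy (2.1) and (2.3) for $N=0$, with $\tau^{(-1)}=0$. Then they extend to a unique hypergeometric τ function.*

*Proof.* Uniqueness follows from (2.3). For existence, let $N\ge1$ and assume that $\tau^{(N-1)},\tau^{(N)}$ are nonzero and related by (2.1). Substitute their values at $x$, $x+e_1$, $x-e_3$ for the six independent variables $T_4^{N-1}(\tau_l)$, $T_4^N(\tau_l)$, $l=0,1,2$.

Equation (2.1) passes from a triangle of $P$ to an adjacent one, dividing only by values on these two levels. Hence the substitution is defined on all variables of levels $N-1$ and $N$, and sends them to the corresponding translates of our functions. By (2.3), it is also defined on level $N+1$, where it gives the translates of one function $\tau^{(N+1)}$. The identities (2.1)–(2.3) with index $N$ are preserved by the substitution.

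It remains to show that $\tau^{(N+1)}\not\equiv0$. Otherwise the right side of (2.2) vanishes. Take this relation for $(j,k,i)$ at $x+e_i$, multiply it by $q^{\nu+1/3}$, and subtract the relation for $(i,j,k)$ at $x$. The result is $(q^{2N}-1)q^{x_i-\nu}g(x-e_k)=0$, a contradiction. ∎

For $N=0$, equation (2.3) is
$$
\tau^{(0)}(x+e_i)\tau^{(0)}(x+e_j)=-q^{(3x_k-1)/2}\tau^{(0)}(x)\tau^{(0)}(x-e_k). \tag{2.4}
$$
The mixed differences of $(x,x)$ and $x_1x_2x_3$ in the directions $e_i,e_j$ are $-\frac23$ and $\frac23(x_k-\frac13)$. Thus (2.4) has the symmetric, nowhere vanishing solution
$$
\rho(x)=e^{3\pi\mathrm i(x,x)/2}\,q^{-9x_1x_2x_3/4}.
$$
For any other solution, $h=\tau^{(0)}/\rho$ satisfies $h(x+e_i)h(x+e_j)=h(x)h(x-e_k)$. Dividing all $\tau^{(N)}$ by $h$ preserves (2.1), (2.3), invariance and the functions $f_n,g_n$. We may therefore assume $\tau^{(0)}=\rho$, and we then call τ *normalized*.

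Put $\tau^{(1)}=\rho\,q^{(x,x)/2}J$. Then (2.1) for $N=0$ becomes
$$
y_jJ(x)+J(x+e_i)+b\,y_k^{-1}J(x-e_k)=0. \tag{2.5}
$$
By Lemma 2.3, normalized hypergeometric τ functions correspond bijectively to nonzero solutions of (2.5). Each elementary triangle of $x+P$ carries one of these relations, and no coefficient vanishes. A solution on $x+P$ is therefore determined by $J(x)$ and $J(x+e_1)$.

## 3 Invariant hypergeometric τ functions of type $(A_2+A_1)^{(1)}$

### 3.1 Hypergeometric τ functions of $q$-P$_{\rm III}$

For $\ell\in\mathbb Z/3\mathbb Z$ and $m\in\mathbb Z$, define
$$
\Psi_{\ell,m}(x)=\sum_{n_1,n_2,n_3\ge0}(-\omega^\ell)^{|n|-m}\,q^{(|n|-m)(|n|-m+1)/3}\,
\frac{y_1^{n_1}y_2^{n_2}y_3^{n_3}}{(p;p)_{n_1}(p;p)_{n_2}(p;p)_{n_3}}, \tag{3.1}
$$
where $|n|=n_1+n_2+n_3$. We also need the theta functions
$$
\vartheta_\ell(x)=\sum_{\lambda=n_1e_1+n_2e_2\in P}\omega^{\ell(n_1+n_2-1)}q^{(x+\lambda,x+\lambda)}.
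$$
All these series converge locally uniformly on $\mathfrak h$ and are symmetric.

Let $\mathcal M_\ell$ be the space of meromorphic functions with $A(x+e_i)=\omega^{-\ell}A(x)$ for $i=1,2,3$. Then $\vartheta_\ell\in\mathcal M_\ell$. Put
$$
\theta_\ell(z)=\sum_{n\in\mathbb Z}(-\omega^\ell)^nb^{n(n+1)/2}z^n .
$$
For $A=(A_0,A_1,A_2)\in\mathcal M_0\oplus\mathcal M_1\oplus\mathcal M_2$ and a Laurent polynomial $g$, set
$$
\langle g\rangle_x=\oint g(z)\,\frac{\sum_\ell A_\ell(x)\theta_\ell(z)}{(y_1/z,\,y_2/z,\,y_3/z;p)_\infty}\,\frac{dz}{2\pi\mathrm iz},
$$
where the contour is a circle of radius greater than $\max|y_i|$. Euler's expansion of $1/(a;p)_\infty$ gives $\langle z^m\rangle_x=\sum_\ell A_\ell\Psi_{\ell,m}$.

**Lemma 3.1.** *We have*
$$
\langle g(z)\rangle_{x+e_i}=-\langle(z-y_i)\,g(z/b)\rangle_x, \tag{3.2}
$$
$$
\langle g(z)\rangle_{x-e_k}=b^{-1}\langle(z-y_i)(z-y_j)\,g(z/b^2)\rangle_x, \tag{3.3}
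$$
$$
\langle g(z)\rangle_x=-p^{-1}\langle(z-y_1)(z-y_2)(z-y_3)\,g(z/p)\rangle_x. \tag{3.4}
$$
*Moreover, $J(x)=\langle1\rangle_x$ solves (2.5).*

*Proof.* The shift by $e_i$ sends $(y_i,y_j,y_k)$ to $b^{-1}(py_i,y_j,y_k)$. Replace $z$ by $z/b$ in the integral and use $\theta_\ell(z/b)=-\omega^\ell z\,\theta_\ell(z)$. This proves (3.2). Applying it twice gives (3.3), and applying it three times gives (3.4).

Now take $g=1/z$ in (3.4). Since $y_1y_2y_3=1$, we obtain
$$
\big\langle(z-y_i)(z-y_j)-y_k(z-y_i)+y_jy_k\big\rangle_x=0. \tag{3.5}
$$
By (3.2) and (3.3), this is (2.5) multiplied by $y_k$. ∎

The next lemma requires no genericity of the parameters.

**Lemma 3.2.** *For every $x\in\mathfrak h$, the linear map*
$$
\mathbb C^3\to\mathbb C^2,\qquad A(x)\mapsto(\langle1\rangle_x,\langle z\rangle_x)
$$
*is surjective. Its kernel is spanned by $\vartheta(x)=(\vartheta_0,\vartheta_1,\vartheta_2)(x)\ne0$.*

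*Proof.* Comparison of Laurent coefficients shows that the $\theta_\ell$ form a basis of the holomorphic functions on $\mathbb C^\times$ with $\theta(z/p)=-p^{-1}z^3\theta(z)$. This space contains
$$
\theta^*(z)=z\,\Theta(y_1/z;p)\Theta(y_2/z;p)\Theta(y_3/z;p).
$$
Expanding each factor by the Jacobi triple product gives
$$
\theta^*=-\frac{q^{-(x,x)}}{3b\,(p;p)_\infty^3}\sum_\ell\vartheta_\ell(x)\theta_\ell .
$$
In particular $\vartheta(x)\ne0$. Furthermore,
$$
\frac{\theta^*(z)}{(y_1/z,y_2/z,y_3/z;p)_\infty}=z\,(pz/y_1,pz/y_2,pz/y_3;p)_\infty \tag{3.6}
$$
contains only positive powers of $z$. Hence $\vartheta(x)$ lies in the kernel.

Conversely, let $\theta=\sum A_\ell(x)\theta_\ell$ satisfy $\langle1\rangle_x=\langle z\rangle_x=0$. Then (3.5) gives $\langle z^2\rangle_x=0$, and (3.4) gives $\langle z^m\rangle_x=0$ for all $m\ge0$ by induction. Thus $\theta(z)/(y_1/z,y_2/z,y_3/z;p)_\infty$ is entire and vanishes at $0$. By (3.6), $\theta/\theta^*$ is holomorphic at $0$. It is also invariant under $z\mapsto pz$, so it is constant. The kernel is therefore one-dimensional, and the map is onto. ∎

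**Theorem 3.3.** *The normalized hypergeometric τ functions of $q$-P$_{\rm III}$ are exactly the sequences*
$$
\tau^{(N)}(x)=\rho(x)\,q^{\frac N2(x,x)-\frac13N(N-1)(N-2)}\,
\det\Big(\sum_{\ell}A_\ell(x)\,\Psi_{\ell,m+n}(x)\Big)_{m,n=0}^{N-1}\qquad(N\ge0), \tag{3.7}
$$
*where $A\in\mathcal M_0\oplus\mathcal M_1\oplus\mathcal M_2$ and $A\notin\mathcal M_0\vartheta$. Moreover:*

1. *Two triples give the same τ function if and only if their difference lies in $\mathcal M_0\vartheta$.*
2. *The τ function is invariant if and only if $A$ can be chosen symmetric.*
3. *It is entire if and only if $A$ can be chosen entire. If it is entire and invariant, then $A$ can be chosen both entire and symmetric.*

*In particular, $A=(1,0,0)$ gives an entire hypergeometric τ function consistent with all of $\widetilde W(A_2^{(1)})$.*

*Proof.* We first solve (2.5). On $Y=\mathfrak h/P\cong(\mathbb C^\times)^2$, let $\mathcal L_\ell$ be the line bundle whose meromorphic sections form $\mathcal M_\ell$. Let $\mathcal S$ be the sheaf of holomorphic solutions of (2.5) on preimages of open subsets of $Y$.

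A solution is determined by $J(x)$ and $J(x+e_1)$. For $J=\langle1\rangle$ these values are $\langle1\rangle_x$ and $\langle y_1-z\rangle_x$. Lemmas 3.1 and 3.2 therefore give an exact sequence
$$
0\longrightarrow\mathcal O_Y\xrightarrow{\ \vartheta\ }\mathcal L_0\oplus\mathcal L_1\oplus\mathcal L_2\xrightarrow{\ A\mapsto\langle1\rangle\ }\mathcal S\longrightarrow0. \tag{3.8}
$$
Since $Y$ is Stein, $H^1(Y,\mathcal O_Y)=0$. Hence every entire solution comes from an entire $A$. As $\vartheta_2\not\equiv0$, a meromorphic solution comes locally from a unique meromorphic triple with $A_2=0$, and these triples glue. In both cases the only ambiguity is the addition of a multiple of $\vartheta$.

If $J$ is symmetric, we may replace $A$ by its average over $\mathfrak S_3$, because the $\Psi_{\ell,0}$ are symmetric. Averaging preserves holomorphy.

All the assertions will now follow once we prove (3.7). It holds for $N=0,1$. By Lemma 2.3, it suffices to check that its right side satisfies (2.3). For $\sigma_N=\tau^{(N)}/\rho$, equations (2.3) and (2.4) give
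$$
\sigma_{N+1}(x)\sigma_{N-1}(x-e_k)=q^{x_k+(2N-1)/3}\big\{\sigma_N(x)\sigma_N(x-e_k)-q^{-N}\sigma_N(x+e_i)\sigma_N(x+e_j)\big\}. \tag{3.9}
$$
Put $\Delta_N[g]=\det(\langle g\,z^{m+n}\rangle_x)_{m,n=0}^{N-1}$ and $l_i=z-y_i$. By (3.2) and (3.3), the determinant in (3.7) takes the values
$$
\Delta_N[1],\qquad(-1)^Nb^{-N(N-1)}\Delta_N[l_i],\qquad b^{-N(2N-1)}\Delta_N[l_il_j]
$$
at $x$, $x+e_i$ and $x-e_k$, respectively. After substitution, each of the three terms of (3.9) carries the power of $q$ with exponent
$$
N(x,x)+(1-N)x_k-\tfrac23N(N-1)(N-2)-\tfrac13(N-1)(4N-1).
$$
Thus (3.9) reduces to
$$
\Delta_{N+1}[1]\,\Delta_{N-1}[l_il_j]=\Delta_N[1]\,\Delta_N[l_il_j]-\Delta_N[l_i]\,\Delta_N[l_j].
$$
This is the Desnanot–Jacobi identity for the matrix of the pairing $(g,g')\mapsto\langle gg'\rangle_x$ in the monic bases $1,l_i,zl_i,\dots,z^{N-1}l_i$ and $1,l_j,zl_j,\dots,z^{N-1}l_j$. ∎

*Remark.* The map $x\mapsto[\theta^*]$ takes values in the projective plane of triples of points on $\mathbb C^\times/p^{\mathbb Z}$ with product $1$. This is Looijenga's quotient [10] for $A_2$. By Lemma 3.2, (3.8) pulled back to $\mathfrak h$ is the pull-back of the Euler sequence of this plane.

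*Remark.* The entries in [14] are ${}_1\varphi_1$ series. When their arguments are integral powers of the base, such series give the tetrahedron index, whose threefold symmetry is known [3, 5]. The series (3.1) have $\mathfrak S_3$ symmetry for all values of the parameters.

### 3.2 Hypergeometric τ functions of $q$-P$_{\rm II}$

The time evolution of $q$-P$_{\rm II}$ is $R_1=\pi^2s_1$. It preserves the line
$$
x(t)=\big(t,\,-\tfrac t2-\tfrac14,\,-\tfrac t2+\tfrac14\big),
$$
on which $a_2=q^{1/2}$, and acts there by $t\mapsto t+\frac13$. Up to interchanging the last two coordinates, the points
$$
x(t)+e_1,\qquad x(t)+e_2,\qquad x(t)-e_3
$$
are $x(t+\frac23)$, $x(t-\frac13)$ and $x(t+\frac13)$.

A hypergeometric τ function of $q$-P$_{\rm II}$ is a sequence $\tau^{(N)}(t)$ consistent with $\langle R_1,T_4\rangle$, zero for $N<0$ and nonzero for $N\ge0$. Explicitly, it satisfies (2.1) and (2.3) for $k=3$, with the arguments replaced as above. As before, we normalize it by $\tau^{(0)}(t)=\rho(x(t))$.

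**Theorem 3.4.** *Every normalized hypergeometric τ function of $q$-P$_{\rm II}$ is the restriction to $x=x(t)$ of an invariant τ function (3.7). If the former is entire, the latter can be chosen entire.*

*Proof.* Write $\tau^{(1)}(t)=\rho\,q^{(x,x)/2}K(t)$ with $x=x(t)$. Equation (2.1) gives
$$
K(t+\tfrac23)+q^{t+1/6}K(t+\tfrac13)+q^{-t-1/2}K(t)=0.
$$
A solution on $t+\frac13\mathbb Z$ is determined by $K(t)$ and $K(t+\frac23)$. By Lemma 3.1 and the symmetry of $\Psi_{\ell,0}$, the functions
$$
\sum_\ell B_\ell(t)\,\Psi_{\ell,0}(x(t)),\qquad B_\ell(t+\tfrac13)=\omega^\ell B_\ell(t), \tag{3.10}
$$
are solutions. Lemma 3.2 gives the analogue of (3.8) on the Stein curve $\mathbb C/\frac13\mathbb Z$. Hence $K$ has the form (3.10), with entire $B_\ell$ if $K$ is entire.

An entire $B_\ell$ is a Laurent series in $e^{2\pi\mathrm it}$ whose exponents are congruent to $\ell$ modulo $3$. Consider the symmetric functions
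$$
\xi_\pm=\sum_{l=1}^3e^{\pm2\pi\mathrm ix_l}\in\mathcal M_{\pm1}.
$$
They restrict to $e^{\pm2\pi\mathrm it}$, because $x_3-x_2=\frac12$ on the line. Replacing $e^{\pm2\pi\mathrm int}$ by $\xi_\pm^n$ for $n\ge0$ extends $B_\ell$ to an entire symmetric $A_\ell\in\mathcal M_\ell$. A meromorphic $B_\ell$ is the quotient of an entire one by an entire $\frac13$-periodic function, and we extend both.

The restriction of the resulting function (3.7) agrees with the given one for $N=0,1$. By (2.3), it agrees for all $N$. ∎

## 4 Invariant hypergeometric solutions for the higher types

### 4.1 The family of Riccati curves

Let $\Phi_0$ be a root system of type $A_4$, $D_5$, $E_6$, $E_7$ or $E_8$, with Weyl group $W_0$ and weight lattice $P_0$. Put $\Phi=\Phi_0+\mathbb Z\delta$, with its standard positive system $\Phi^+$, and write $q=e^{2\pi\mathrm i\kappa}$. We regard $\beta+n\delta$ as the affine function $(\beta,a)+n\kappa$ of the parameter $a\in P_0\otimes\mathbb C$. In $\widetilde W=W_0\ltimes P_0$, an element $\mu\in P_0$ acts as the translation by $\kappa\mu$.

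The $q$-Painlevé system is the birational action of $\widetilde W$ on Sakai's family of rational surfaces $S_a$ with anticanonical cycle $D$. Roots are divisor classes orthogonal to the components of $D$, with intersection number $-(\beta,\gamma)$. The class of $\mathcal O(\beta)|_D$ in $\operatorname{Pic}^0(D)=\mathbb C^\times$ is $e^{2\pi\mathrm i\beta(a)}$.

Let $\Phi_a=\{\beta\in\Phi:\beta(a)\in\mathbb Z\}$, a finite root system, and $\Phi_a^+=\Phi_a\cap\Phi^+$. We use the following standard facts [6, 11, 18].

- **(S1)** Each $\beta\in\Phi_a^+$ is represented by a unique effective divisor $C_\beta$, disjoint from $D$. It is a smooth rational curve if $\beta$ is simple in $\Phi_a^+$.
- **(S2)** If $w\Phi_a^+\subset\Phi^+$, then $w$ is an isomorphism of families near $S_a$, inducing $w$ on the roots.
- **(S3)** If $\beta$ is a simple root of $\Phi$ and $\beta(a)=0$, then $s_\beta$ is biregular at each point of $S_a\setminus C_\beta$ and fixes that point.

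For (S2) and (S3), recall that in a suitable blow-down a simple reflection interchanges the order in which two points of $D$ are blown up.

All roots are conjugate, so fix a positive root $\alpha\in\Phi_0$. For $d\in\mathbb Z$, consider the hyperplane $H=H_d=\{\alpha=d\}$. The curves $C_\alpha$ form a conic bundle $\mathcal C\to H$. By (S2), the stabilizer of $\alpha$ acts bimeromorphically on $\mathcal C$. This stabilizer is
$$
G=W^\perp\ltimes\Lambda,\qquad\text{where}\quad\Phi^\perp=\Phi_0\cap\alpha^\perp,\quad W^\perp=W(\Phi^\perp),\quad\Lambda=P_0\cap\alpha^\perp .
$$

A *hypergeometric solution* on $H$ is a meromorphic section of $\mathcal C$ that commutes with $\Lambda$. These are the Riccati solutions; the ratios of a hypergeometric τ function on its two lowest levels define one. The group $W^\perp$ permutes the hypergeometric solutions, and we call its fixed points *invariant*.

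Put $\Sigma=\{\beta-\alpha/2:\beta\in\Phi_0,\ (\beta,\alpha)=1\}$. The table lists the relevant data, describing $\Sigma$ as the set of weights of a representation of $\Phi^\perp$.

| $\Phi_0$ | $A_4$ | $D_5$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $\Phi^\perp$ | $A_2$ | $A_1+A_3$ | $A_5$ | $D_6$ | $E_7$ |
| $\Lambda/\mathbb Z\Phi^\perp$ | $\mathbb Z$ | $\mathbb Z/4$ | $\mathbb Z/3$ | $\mathbb Z/2$ | $0$ |
| $\Sigma$ | $\mathbf 3\oplus\bar{\mathbf 3}$ | $\mathbf 2\otimes\mathbf 6$ | $\mathbf{20}$ | $\mathbf{32}$ | $\mathbf{56}$ |

Call $w\in W^\perp$ *reversing* if $w\lambda=-\lambda$ for some $\lambda\in\Sigma$. In type $A_4$, the weights $\lambda$ and $-\lambda$ lie in different orbits, so there is no reversing element. In the other types $\Sigma=-\Sigma$ is a single orbit, so reversing elements exist.

For an irreducible hypersurface $Z\subset H$, let $\Phi_Z=\Phi_a$ for general $a\in Z$. Either $\Phi_Z=\{\pm\alpha\}$, or $Z$ is a hyperplane and $\Phi_Z$ has type $A_1+A_1$ or $A_2$. These hyperplanes form a locally finite family, because $\mathbb Z+\kappa\mathbb Z$ is discrete.

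In the case $A_2$, there is a unique pair $\{\beta,\gamma\}\subset\Phi_Z$ with $\beta+\gamma=\alpha$. When studying one such $Z$, we may assume $\beta,\gamma>0$. Indeed, an element of $W(\Phi_Z)$ makes both roots positive, and by (S2) it identifies the corresponding conic bundles bimeromorphically.

**Lemma 4.1.** *Let $\Phi_Z$ have type $A_2$, with $\beta,\gamma>0$. Over a general $a\in Z$, the fibre of $\mathcal C$ is $C_\beta\cup C_\gamma$. Over a disc transversal to $Z$ at $a$, the local equation of $\mathcal C$ at $C_\beta\cap C_\gamma$ is $uv=\zeta$, where $\zeta=\beta-\beta(a)$.*

*Proof.* By (S1), the central fibre consists of these two curves and the nearby fibres are smooth. Since $C_\beta\cdot C_\gamma=1$, the local equation is $uv=\zeta^m$ for some $m\ge1$.

Modulo $\zeta^m$, the curve $C_\beta$ then deforms to a relative divisor disjoint from $D$. Its line bundle is $\mathcal O(\beta)$, because $H^1(S_a,\mathcal O)=0$. Hence $\mathcal O(\beta)|_D$ is trivial modulo $\zeta^m$. This says $e^{2\pi\mathrm i\zeta}\equiv1\pmod{\zeta^m}$, so $m=1$. ∎

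### 4.2 Existence and non-existence

The first part of the next proposition adapts the classical obstruction to sections of a conic bundle whose degenerate components are interchanged; compare [1].

**Proposition 4.2.**

1. *Let $d$ be even and let $w$ be reversing. Every finite $w$-stable set of hypergeometric solutions has even cardinality. In particular, $w$ fixes no solution.*
2. *Let $\Phi_1\subset\Phi^\perp$ be a root subsystem with $\Lambda/\mathbb Z\Phi_1$ cyclic. If $d$ is odd, or if $W(\Phi_1)$ contains no reversing element, then $W(\Phi_1)$ fixes a hypergeometric solution.*

*Proof.* (1) Suppose $w\lambda=-\lambda$. Put $\beta=\alpha/2+\lambda$ and $\gamma=\alpha/2-\lambda$. Since $d$ is even, the hyperplane $Z=\{\beta=\gamma=d/2\}$ has type $A_2$. The element $w$ preserves $Z$ and interchanges $\beta$ and $\gamma$. After the reduction to $\beta,\gamma>0$, (S2) shows that $w$ is biregular over general points of $Z$ and interchanges $C_\beta$ and $C_\gamma$.

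A meromorphic section is holomorphic at general points of $Z$. It cannot pass through $C_\beta\cap C_\gamma$ there, since $uv=\zeta$ would then vanish to second order. The general points of $Z$ form a connected set, so the section selects one of the two components along $Z$. Thus $w$ gives a bijection between the sections selecting $C_\beta$ and those selecting $C_\gamma$.

(2) Put $G_1=W(\Phi_1)\ltimes\Lambda$. Some divisor class has intersection number $1$ with $\alpha$. Hence $\mathcal C$ is bimeromorphic to $H\times\mathbb P^1$, and $G_1$ acts through matrices over the field $\mathcal K$ of meromorphic functions on $H$.

For an irreducible hypersurface $Z$, let $\mathcal R_Z\subset\mathcal K$ be its valuation ring. A *model along $Z$* is an $\mathcal R_Z$-lattice in $\mathcal K^2$, up to scalars. Geometrically, it is a $\mathbb P^1$-bundle bimeromorphic to $\mathcal C$ at the general point of $Z$.

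*Step 1: an invariant family of models.* If $\Phi_Z=\{\pm\alpha\}$, take $\mathcal C$ itself. These choices are $G_1$-invariant by (S2). For the remaining $Z$, it suffices to choose a model fixed by the stabilizer of one $Z$ in each orbit, and to transport it by $G_1$.

Suppose $\Phi_Z=\{\pm\alpha,\pm\beta\}$ with $\beta>0$, and again take $\mathcal C$. An element of the stabilizer sends $\beta$ to $\pm\beta$. If it fixes $\beta$, it preserves the model by (S2). The other sign occurs only if $\beta=0$ on $Z$, so it remains to treat $s_\beta$ along its mirror.

Choose $w$ with $w\beta$ simple. Replacing $w$ by $ws_\alpha$ if necessary, we have $w\alpha>0$. The curves $C_\alpha$ and $C_\beta$ are disjoint. By (S2) and (S3), $s_\beta$ preserves the model and acts trivially on its fibres over $Z$.

Suppose $\Phi_Z$ has type $A_2$. An element of the stabilizer that interchanged $\beta$ and $\gamma$ would have a reversing linear part. It would also force $\beta|_Z=\gamma|_Z=d/2\in\mathbb Z$. The hypothesis excludes this, so the stabilizer preserves both components. By Lemma 4.1, we can contract one of them to get the required model.

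*Step 2: a reflexive sheaf.* The models equal $\mathcal R_Z^2$ outside a locally finite family of $Z$. Represent them by lattices $L_Z\subset\mathcal R_Z^2$, with equality outside that family. Let $V\subset\mathcal O_H^2$ be the sheaf of vectors that belong to $L_Z$ along each $Z$.

The sheaf $V$ is coherent. It is reflexive, being defined by conditions in codimension one. Hence it is locally free outside a set of codimension at least three.

Every divisor on the affine space $H$ is principal. We can therefore rescale the matrix of each $g\in G_1$ to an automorphism $\hat g$ of $V$ covering $g$. Fix a trivialization of $\det V$. Units on $H$ have square roots, so we can require $\hat g$ to preserve it. This determines $\hat g$ up to sign.

*Step 3: a linear action.* We have $G_1=G'\rtimes C$, where $G'$ is the affine Weyl group of $\Phi_1$ and $C\cong\Lambda/\mathbb Z\Phi_1$ is the stabilizer of an alcove. For a reflection $s\in G'$, Step 1 shows that $\hat s$ is a scalar over the mirror, wherever $V$ is locally free. This scalar is a constant $\pm1$, and we choose the lift for which it is $+1$.

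If $(ss')^m=1$ is a Coxeter relation, including the case $s=s'$, then $(\hat s\hat s')^m=\pm1$. The two mirrors intersect in codimension at most two, so $V$ is locally free at some common point. Evaluation at that point shows that the sign is $+$. Thus $G'$ acts on $V$.

The normalization also gives $\hat g\hat s\hat g^{-1}=\widehat{gsg^{-1}}$ for every $g\in G_1$. Let $g$ generate $C$. If it has finite order $n$, multiply $\hat g$ by a constant so that $\hat g^n=1$. We obtain an action of $G_1$ on $V$.

*Step 4: an invariant section.* The sheaf $V$ descends to a $W(\Phi_1)$-equivariant coherent sheaf on the Stein manifold $H/\kappa\Lambda\cong(\mathbb C^\times)^{\dim H}$. Choose a free $W(\Phi_1)$-orbit in its locally free locus. By Cartan's Theorem B, some global section is nonzero at one point of this orbit and zero at the others. Its average is a nonzero invariant section, and the projectivization of that section is the required solution. ∎

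**Theorem 4.3.** *Consider the $q$-Painlevé system of type $A_4^{(1)}$, $D_5^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$.*

1. *An invariant hypergeometric solution exists on $H_d$ if and only if the type is $A_4^{(1)}$ or $d$ is odd.*
2. *In all other cases, every $W^\perp$-orbit of hypergeometric solutions has even cardinality.*
3. *For even $d$, the smallest orbit has exactly $6$, $12$ and $56$ elements in types $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$, respectively.*

*Proof.* Parts (1) and (2) follow from the table and Proposition 4.2 with $\Phi_1=\Phi^\perp$.

For the lower bounds in (3), let $\Gamma\subset W^\perp$ be the stabilizer of a solution. It contains no reversing element. In particular, it is not transitive on $\Sigma$ and does not contain $-1$.

In type $E_6^{(1)}$, the group $W^\perp=\mathfrak S_6$ acts on $\Sigma$ as on three-element subsets. A subgroup of index less than $6$ contains $\mathfrak A_6$, which is transitive on $\Sigma$. So the index of $\Gamma$ is at least $6$.

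In type $E_7^{(1)}$, we have $W^\perp=(\mathbb Z/2)^5\rtimes\mathfrak S_6$. The subgroup $\Gamma\cap(\mathbb Z/2)^5$ is proper, since it omits $-1$. If $\Gamma$ had index less than $12$, its image in $\mathfrak S_6$ would have index less than $6$ and would contain $\mathfrak A_6$. The only $\mathfrak A_6$-stable group of even sign changes that omits $-1$ is trivial. The index of $\Gamma$ would then be at least $32$, a contradiction.

In type $E_8^{(1)}$, we have $W^\perp=\{\pm1\}\times\mathrm{Sp}_6(2)$, and $\Gamma$ embeds in the second factor. If the embedding were onto, $\Gamma$ would be the rotation subgroup, which is transitive on $\Sigma$. Proper subgroups of $\mathrm{Sp}_6(2)$ have index at least $28$ [4]. So the index of $\Gamma$ is at least $56$.

For the upper bounds, let $\varpi$ be a weight of the representation of $\Phi^\perp$ of dimension $6$, $12$ or $56$, respectively. Put $\Phi_1=\Phi^\perp\cap\varpi^\perp$. It has type $A_4$, $D_5$ or $E_6$, and $W(\Phi_1)$ has index $6$, $12$ or $56$ in $W^\perp$.

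We have $(\varpi,\lambda)\in\frac12+\mathbb Z$ for all $\lambda\in\Sigma$. Since $W(\Phi_1)$ fixes $\varpi$, it contains no reversing element. Also, $(\varpi,\cdot)$ takes no integer value on $\Lambda\setminus\mathbb Z\Phi^\perp$. Hence $\Lambda\cap\varpi^\perp=\mathbb Z\Phi_1$ and $\Lambda/\mathbb Z\Phi_1\cong\mathbb Z$. Proposition 4.2 now gives a solution fixed by $W(\Phi_1)$, whose orbit attains the bound. ∎

*Remark.* All the $H_d$ cover the same torus of multiplicative parameters $e^{2\pi\mathrm i\beta(a)}$. A solution that is single-valued on this torus pulls back to $H_0$, so in types $D$ and $E$ it is never invariant. The invariant solutions for odd $d$ are thus necessarily multivalued on the torus. This agrees with the $W(E_7)$ symmetry of the hyperbolic integral in [2]. For even $d$, Theorem 4.3 shows that no choice of meromorphic coefficients can reduce the twelve solutions of [12] or the fifty-six of [13] to a smaller stable family.
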